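\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title[Rigidity and near-constancy for Galton--Watson trees]
{\Large Rigidity and near-constancy for\\ Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}{\small {\bf Abstract: }
In the B\"ottcher case, the logarithmic left tail of the martingale limit of a Galton--Watson tree is a power times a periodic function $M$, which is almost constant in numerical examples. We show that $M$ encodes the tree: it determines almost every bounded offspring law, up to iteration, among all laws with entire generating function. We also classify the meromorphic generating functions for which $M$ is constant, construct laws with constant $M$ for every minimum and every mean, and give explicit bounds on the oscillation of $M$ for general offspring laws.}
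\end{quote}
\vspace{0.5cm}

\section{Introduction and statement of the results}

In Cram\'er's theorem nothing is lost in passing from a distribution to its rate function, as each can be recovered from the other. For \emph{small value probabilities} the situation is normally quite different. The decay of $\P(X<\eps)$ only reflects the behaviour of the Laplace transform of $X$ at infinity, and its logarithmic asymptotics typically consist of an exponent and a constant. In models with a discrete scale invariance the constant is replaced by a periodic function. This seems to add little, since such functions tend to be constant to many decimal places. The study of this \emph{near-constancy phenomenon} goes back to Harris~\cite{Harris} and Karlin and McGregor~\cite{KM}. See \cite{Dubuc, BB91} for branching processes, \cite{BP} for diffusion on fractals, and \cite{DIL, CG} for hierarchical models in statistical mechanics.
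\medskip

We study these oscillations for Galton--Watson trees in the B\"ottcher case. Thus an \emph{offspring variable} is a nondegenerate integer-valued random variable $N$ with $\E N\log N<\infty$ and
$$\mu:=\min\{k\colon p_k>0\}\ge 2, \qquad \mbox{where } p_k:=\P(N=k).$$
Let $f(z):=\E z^N$ be its generating function, $f_n$ the $n$th iterate of $f$, and $a:=\E N$. We write $Z_n$ for the size of the $n$th generation and $W:=\lim Z_n/a^n$ for the martingale limit, and define $\beta\in(0,1)$ by $a^\beta=\mu$. Biggins and Bingham~\cite[Theorem 3]{BB93} show that
\begin{equation}\label{tail}
-\log\P(W<\eps)\sim M(\eps)\,\eps^{-\frac{\beta}{1-\beta}}\qquad\mbox{as }\eps\downarrow0,
\end{equation}
where $M$ is positive, real-analytic and multiplicatively periodic with period $a/\mu$.
\medskip

Berestycki, M\"orters and Sidorova~\cite{BMS} use \eqref{tail} to prove that the tree conditioned on $\{W<\eps\}$ converges to the regular $\mu$-ary tree. Their result is refined in~\cite{BGMS}, and Fleischmann and Wachtel~\cite{FW} refine \eqref{tail} itself. Much less is known about the function $M$. Biggins and Bingham~\cite{BB91} give a numerical example with tiny oscillations and close bounds in an infinitely divisible setting, and Hambly~\cite{Hambly} shows that $M$ can be exactly constant. The paper \cite{BMS} closes by pointing out that a general theory of the near-constancy of $M$ is missing. We answer three questions: what the oscillations say about $N$, when they vanish, and how large they can be.
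\medskip

For the first question let $\tilde N$ be a second offspring variable, and mark all associated objects with a tilde. Note that $f$ is entire precisely if $N$ has finite exponential moments of all orders. A polynomial is \emph{indecomposable} if it is not a composition of two complex polynomials of degree at least two.

\begin{theorem}\label{T1}
Suppose that $f$ and $\tilde f$ are entire.
\begin{itemize}
\item[(a)] If $f$ is an indecomposable polynomial, then
$$\log\P(\tilde W<\eps)\sim\log\P(W<\eps)\qquad\mbox{as }\eps\downarrow0$$
if and only if $\tilde N$ has the law of $Z_j$ for some $j\ge1$.
\item[(b)] In general, for $c>0$, we have $\log\P(\tilde W<\eps)\sim\log\P(W<c\eps)$ if and only if there are $m,n\ge1$ and entire functions $g,u,v$, each mapping $[0,1]$ onto itself, such that
\begin{equation}\label{semi}
f_m\circ u=u\circ g,\qquad \tilde f_n\circ v=v\circ g,
\end{equation}
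the derivatives $u'$ and $v'$ are positive on $[0,1]$, and $v'(1)=c\,u'(1)$.
\end{itemize}
\end{theorem}

The hypothesis of (a) holds whenever the largest value $d$ of $N$ is prime, and for any $d>\mu$ it holds for Lebesgue-almost every law on $\{\mu,\dots,d\}$. It cannot be omitted, see Remark~\ref{R1}. Replacing $N$ by $Z_j$ does not change the law of $W$, so the ambiguity in (a) is unavoidable, and it disappears if $\tilde\mu=\mu$. The contrast with the conditioning principle of~\cite{BMS} is complete. The limit of the conditioned tree forgets everything about $N$ except $\mu$, while the leading term of the cost of the conditioning remembers every $p_k$.
\medskip

Such a result can only hold if the oscillations are really present. Let $T_\mu$ be the Chebyshev polynomial defined by $T_\mu(\cosh t)=\cosh\mu t$.

\begin{theorem}\label{T2}\
\begin{itemize}
\item[(a)] Suppose that $f$ extends to a meromorphic function on $\C$. Then $M$ is constant if and only if
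\begin{equation}\label{cheb}
\frac1{f(z)}=1-\kappa+\kappa\,T_\mu\Big(1+\frac{1-z}{\kappa z}\Big)
\end{equation}
for some $\kappa\in[\frac12,1]$. Every such $\kappa$ gives an offspring law, with $a=\mu^2$ and $M=1/(2\kappa)$. In particular, $M$ is never constant if $f$ is entire.
\item[(b)] For every integer $\mu\ge2$ and every real $a>\mu$ there are uncountably many offspring laws with minimum $\mu$, mean $a$ and a finite exponential moment for which $M$ is constant.
\end{itemize}
\end{theorem}

For $\kappa=1$ the variable $N$ is the exit time of simple random walk from $(-\mu,\mu)$, and $W$ is a Brownian exit time. We claim no novelty for examples of this kind, compare~\cite{Hambly}; the point of (a) is that there are no others. Part (b) shows that the picture changes entirely once only some exponential moments are finite.
\medskip

Our last result needs no assumption on the tail of $N$. Let
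$$\osc M:=\log\frac{\max M}{\min M},\qquad
H(\beta\,|\,\lambda):=\beta\log\frac\beta\lambda+(1-\beta)\log\frac{1-\beta}{1-\lambda}.$$

\begin{theorem}\label{T3}\
\begin{itemize}
\item[(a)] Let $\theta:=\pi/2$ if $f$ has no zeros in $\{0<|z|<1\}$, which is the case if $p_\mu\ge\frac12$, and otherwise let
$$\theta:=\arctan\frac{\pi}{2\log((1-p_\mu)/p_\mu)}.$$
If $q:=\exp\{-2\pi\theta/\log a\}\le\frac1{20}$, then $\osc M\le16\,q$.
\item[(b)] For every offspring law, with $\lambda:=(\mu-1)/(a-1)$,
$$\osc M\le\frac{H(\beta\,|\,\lambda)}{1-\beta}.$$
For all integers $a>\mu\ge2$ the right hand side is the supremum of $\osc M$ over the laws with minimum $\mu$ and mean $a$.
\end{itemize}
\end{theorem}

For example, if $\mu=2$ and $a\le5/2$ then $p_2\ge\frac12$, so $\osc M<3.4\cdot10^{-4}$ for \emph{every} such law. If $\mu=2$ and $a=3$, the supremum of $\max M/\min M$ is about $1.1$. So near-constancy is not universal. It holds when $a$ is moderate and minimal branching is not too unlikely.
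\medskip

It may look paradoxical that a function which is flat to several decimal places can determine a probability distribution. The explanation lies in the dynamics of $f$ on $[0,1]$. Near the fixed point $1$ the map $f$ is conjugate to a linear map, and near $0$ to a power. The function $M$ records the transition between these two coordinates. It is nearly constant because the transition extends analytically to a wide sector, which makes its Fourier coefficients small. But two laws have the same transition, up to scale, only if iterates of their generating functions are analytically conjugate on the whole of $[0,1]$, and for entire functions this is a very strong constraint.
\smallskip

Several ideas are borrowed. Globalising a local conjugacy by passing to its Riemann surface is a method of Buff and Epstein~\cite{BE} and Inou~\cite{Inou}, and Theorem~\ref{T1}(a) relies on the theory of polynomial decompositions as presented in~\cite{Pakovich}. The Chebyshev polynomials are also exceptional for the growth at infinity of Poincar\'e functions of polynomials, see Derfel, Grabner and Vogl~\cite{DGV}. Bounding Fourier coefficients by positivity goes back to~\cite{BB91}. The link between the size of oscillations and an angle in the complex plane appears in \cite{DIL, CG}, and in recent work of Kutsenko~\cite{Kutsenko} on the case $\mu=1$.

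\section{Proof of Theorem~1}

We first translate the problem into one about the Laplace transform $\phi(s):=\E e^{-sW}$. It satisfies $\phi(as)=f(\phi(s))$. Since $Z_n/a^n\to W$, we also have
\begin{equation}\label{lim}
\phi(s)=\lim_{n\to\infty}f_n(z_n)\qquad\mbox{whenever } z_n\in(0,1) \mbox{ and } a^n(1-z_n)\to s.
\end{equation}
The function
$$K(s):=-\lim_{n\to\infty}\mu^{-n}\log\phi(a^ns),\qquad s>0,$$
is positive, increasing and concave, and $K(as)=\mu K(s)$. Hence $V(s):=s^{-\beta}K(s)$ is multiplicatively periodic with period $a$. The function $M$ in \eqref{tail} is given by the first of the formulas
\begin{equation}\label{leg}
I(x):=M(x)\,x^{-\frac\beta{1-\beta}}=\sup_{s>0}\{K(s)-sx\},\qquad K(s)=\inf_{x>0}\{I(x)+sx\},
\end{equation}
see \cite{BB93, FW}, and the second follows by concavity. This correspondence preserves order, and it takes $V\equiv C$ to $M\equiv C_\beta C^{1/(1-\beta)}$, where $C_\beta$ depends only on $\beta$. Therefore
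\begin{equation}\label{osc}
\osc M=\frac1{1-\beta}\log\frac{\max V}{\min V}.
\end{equation}
By B\"ottcher's theorem~\cite[\S9]{Milnor} there is a univalent function $B$ on a disc $\{|z|<r_0\}$, $r_0<1$, with $B(0)=0$, $B'(0)>0$ and $B\circ f=B^\mu$. It equals $\lim f_n^{1/\mu^n}$ on $(0,r_0)$, so that
\begin{equation}\label{bot}
B(\phi(s))=e^{-K(s)}\qquad\mbox{for all large } s.
\end{equation}

The next lemma rules out constant $V$ for entire $f$. We prove it in the generality needed for Theorem~\ref{T2}.

\begin{lemma}\label{Lconst}
If $f$ is meromorphic on $\C$ and $V$ is constant, then $a=\mu^2$ and, for some $\kappa>0$,
\begin{equation}\label{cosh}
\frac1{\phi(s)}=1-\kappa+\kappa\cosh\sqrt{2s/\kappa}.
\end{equation}
In particular, $f$ is not entire.
\end{lemma}

\begin{proof}
Call a function \emph{tame} on a domain if it is meromorphic outside a relatively closed countable set. Such a set does not disconnect the domain, and it is removable for bounded holomorphic functions. Identities between tame functions are understood off such a set.

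As $f$ is bounded on $[0,1]$, it is analytic at $1$. By Koenigs' theorem~\cite[\S8]{Milnor} and \eqref{lim}, the function $\phi$ is analytic near $0$, and it is injective there since $\phi'(0)=-1$. The equation $\phi(as)=f(\phi(s))$ extends $\phi$ to a tame function on $\C$, which is entire if $f$ is entire.

Suppose $K(s)=Cs^\beta$. Put $p:=1/\beta>1$ and $\psi(t):=\phi((t/C)^p)$, a tame function on $\C\setminus(-\infty,0]$. By \eqref{bot} there is $R$ such that
\begin{equation}\label{psi}
\psi(t)=B^{-1}(e^{-t})\qquad\mbox{for }\Re t\ge R.
\end{equation}
Hence $\psi(t+2\pi i)=\psi(t)$ wherever both sides are defined. The left hand side is tame in a full neighbourhood of $0$. So the limits of $\psi$ from above and below agree at some negative points arbitrarily close to $0$. As $\phi$ is injective near $0$, this gives $e^{i\pi p}=e^{-i\pi p}$, and $p$ is an integer.

Now $\psi$ is tame on $\C$, has period $2\pi i$, and is invariant under multiplication by $e^{2\pi i/p}$. It therefore has the periods $2\pi i e^{\pm2\pi i/p}$, and so the real period $4\pi\sin(2\pi/p)$. As $\psi$ is strictly decreasing on $(0,\infty)$, we must have $p=2$. Thus $a=\mu^2$ and $\psi$ is even.

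If $\Re t>0$ and $|\psi(t)|<r_0$, then $\psi(\mu t)=f(\psi(t))$ and \eqref{psi} give, for large $n$,
$$B(\psi(t))^{\mu^n}=B(\psi(\mu^nt))=e^{-\mu^nt},$$
so that $|B(\psi(t))|=e^{-\Re t}$. By evenness and continuity, $|\psi|$ is bounded away from zero on $\{|\Re t|\le R\}$. Together with \eqref{psi} this shows that $1/\psi$ extends to an entire function which is even, $2\pi i$-periodic and $O(e^{|\Re t|})$. Its Fourier series is therefore $1-\kappa+\kappa\cosh t$ for some $\kappa$, where we used $\psi(0)=1$. Finally $\phi'(0)=-1$ gives $\kappa C^2=2$, which proves \eqref{cosh}. This function $\phi$ has poles, so $f$ is not entire.
\end{proof}

We now prove Theorem~\ref{T1}(b), starting with sufficiency. Given \eqref{semi}, the diffeomorphism $h:=v\circ u^{-1}$ of $[0,1]$ satisfies
\begin{equation}\label{conj}
h\circ f_m=\tilde f_n\circ h,\qquad h'(1)=c.
\end{equation}
Comparing derivatives at $1$ and orders of vanishing at $0$ gives $a^m=\tilde a^n$ and $\mu^m=\tilde\mu^n$. By \eqref{lim},
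$$h(\phi(s))=\lim_{j\to\infty}\tilde f_{nj}\big(h(\phi(s/a^{mj}))\big)=\tilde\phi(cs).$$
Since $\log h(x)\sim\log x$ as $x\downarrow0$, we obtain $\tilde K(cs)=K(s)$. Then \eqref{leg} gives $\tilde I(x)=I(cx)$, as required.
\smallskip

Conversely, suppose that $\tilde I(x)\sim I(cx)$ as $x\downarrow0$. Then $\tilde\beta=\beta$. If the difference of two periodic functions tends to zero at infinity, then they coincide, so $\tilde I(x)=I(cx)$ for all $x$. By \eqref{leg} we have $\tilde K(cs)=K(s)$, so $V$ has both periods $a$ and $\tilde a$. It is continuous and, by Lemma~\ref{Lconst}, not constant. Hence $a^m=\tilde a^n$ for some $m,n\ge1$.

Define $h(0):=0$ and $h(\phi(s)):=\tilde\phi(cs)$ for $s\ge0$. Then \eqref{conj} holds, and $h$ is analytic with positive derivative on $(0,1]$. The same is true at $0$, because \eqref{bot} shows that $h=\tilde B^{-1}\circ B$ near $0$.

Consider the space of all irreducible germs of analytic curves in $\C^2$, with charts given by their injective local parametrisations. This is a Hausdorff complex manifold of dimension one. Every nonconstant holomorphic map from a Riemann surface to $\C^2$ lifts to a holomorphic map into this space, by assigning to a point the germ of the image there. For $x\in[0,1]$ let $\iota(x)$ be the germ of the graph of $h$ at $(x,h(x))$. Let $X$ be the component containing the arc $\iota$, and let $u,v\colon X\to\C$ be the two coordinate functions. In other words, $X$ is the Riemann surface of $h$, with its algebraic branch points included.

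The map $(f_m\circ u,\tilde f_n\circ v)$ lifts to a holomorphic map $g$ on $X$. By \eqref{conj} we have $g(\iota(x))=\iota(f_m(x))$. So $g$ maps $X$ to itself, and \eqref{semi} holds on $X$. The fixed point $\iota(1)$ of $g$ has multiplier $a^m>1$, so by the Schwarz--Pick lemma $X$ is not hyperbolic. It is not compact, as $u$ is not constant. Hence the universal cover of $X$ is $\C$.

Lift $u$, $v$ and the arc $\iota$ to $\C$, and choose the lift of $g$ which fixes the initial point of the lifted arc. This lift maps the lifted arc onto itself. Complex conjugation in $\C^2$ induces an antiholomorphic involution of $X$ fixing $\iota$ pointwise. It lifts to a map $z\mapsto\alpha\bar z+\alpha'$ fixing the lifted arc pointwise. The lifted arc is therefore a line segment, and after an affine change of variable it is $[0,1]$, traversed from $0$ to $1$. Both $u$ and $v$ are local coordinates along the arc, and $v=h\circ u$ there. So the entire functions $g,u,v$ have all the stated properties, and (b) is proved.
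\medskip

For part (a) we need to pass from entire functions to polynomials. Observe that, in the setting of (b),
\begin{equation}\label{zero}
g(0)=u(0)=v(0)=0,\qquad g'(0)=0,\qquad u'(0)\ne0,\qquad v'(0)\neq0.
\end{equation}

\begin{lemma}\label{Lpoly}
If $f$ is a polynomial in the setting of Theorem~\ref{T1}(b), then $g$, $u$, $v$ and $\tilde f$ are polynomials.
\end{lemma}

\begin{proof}
Let $\mathcal M(r,\cdot)$ denote the maximum modulus on $\{|z|=r\}$. P\'olya~\cite{Polya} shows that
$$\mathcal M(r,u\circ g)\ge\mathcal M\big(c_0\,\mathcal M(r/2,g),u\big)$$
for entire functions with $g(0)=0$, where $c_0>0$ is an absolute constant. Let $D:=\deg f_m$ and $\chi(x):=\log\mathcal M(e^x,u)$, a convex function tending to infinity. If $g$ were transcendental, then $c_0\mathcal M(r/2,g)\ge r^{D+1}$ for large $r$. By convexity and \eqref{semi},
$$(D+1)\chi(x)-O(1)\le\chi\big((D+1)x\big)\le D\chi(x)+O(1)\qquad\mbox{as }x\to\infty,$$
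which is impossible. So $g$ is a polynomial, of degree $k\ge2$ by \eqref{zero}.

By B\"ottcher's theorem at infinity there is a conformal map $\Theta$ from some $\{|w|>R\}$ onto a neighbourhood of infinity with $g(\Theta(w))=\Theta(w^k)$. Let $O$ be the open set of those $w$ for which $v(\Theta(w))$ is attracted to $0$ under iteration of $\tilde f_n$. As
$$\tilde f_{nj}\big(v(\Theta(w))\big)=v\big(\Theta(w^{k^j})\big),$$
the complement of $O$ is invariant under multiplication by all $k^j$th roots of unity. Being closed, it is invariant under all rotations, and hence so is $O$. If $v$ were transcendental, then $O$ would be unbounded by the Casorati--Weierstrass theorem, and so would contain arbitrarily large circles. Then $\tilde f_{nj}\circ v\to0$ uniformly on a Jordan curve surrounding $1$. This contradicts the maximum principle, since $\tilde f_{nj}(v(1))=1$. So $v$ is a polynomial, and by the same argument so is $u$. Finally $\tilde f_n\circ v$ is a polynomial, which forces $\tilde f$ to be one.
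\end{proof}

We use two known results on complex polynomials, see \cite[Theorems 2.3 and 2.4]{Pakovich}. In a composition $P\circ Q$ we call $P$ a \emph{left factor} and $Q$ a \emph{right factor}.
\begin{itemize}
\item[(E)] (Engstrom~\cite{Engstrom}) Let $P_1\circ Q_1=P_2\circ Q_2$ be nonconstant. Then $Q_1$ and $Q_2$ have a common right factor of degree $\gcd(\deg Q_1,\deg Q_2)$. Moreover $P_i=U\circ\hat P_i$ for $i=1,2$, where $\deg U=\gcd(\deg P_1,\deg P_2)$ and $\hat P_1\circ Q_1=\hat P_2\circ Q_2$.
\item[(I)] (Inou~\cite{Inou}) Let $P\circ u=u\circ g$, where $r:=\deg u\ge2$ and $\deg g\ge2$ are coprime. Then either $g$ is affinely conjugate to $\pm T_{\deg g}$, or there is $z_0\in\C$ such that $u$ is an affine function of $(z-z_0)^r$ and $g(z)-z_0=(z-z_0)^sQ((z-z_0)^r)$, for a polynomial $Q$ and some $s\ge1$ coprime to~$r$.
\end{itemize}
For our $g$ the first alternative in (I) does not occur, because $\pm T_k$ has no finite fixed critical point. In the second alternative $z_0$ is the unique zero of the derivative of $g$ of order $\deg g-1$. From now on $z_0$ denotes this zero, which is real and depends only on $g$.

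Let $f$ be an indecomposable polynomial of degree $d$, so that $\deg g=d^m$. A right factor of $f_m$ of degree at least two has degree not coprime to $d$. By (E) and indecomposability,
\begin{equation}\label{right}
\mbox{every right factor of $f_m$ of degree at least two has $f$ as a right factor.}
\end{equation}

\begin{lemma}\label{Lpower}
If $f$ is an indecomposable polynomial in the setting of Theorem~\ref{T1}(b), then $u$ is an affine function of $(z-z_0)^r$ and $v$ is an affine function of $(z-z_0)^{\tilde r}$, for some $r,\tilde r\ge1$.
\end{lemma}

\begin{proof}
Let $r:=\deg u$ and apply (E) to $f\circ(f_{m-1}\circ u)=u\circ g$. If $\gcd(r,d)>1$, then by indecomposability $u=f\circ u_1$, where $f_{m-1}\circ u=u_1\circ g$. Evaluating at zero gives $u_1(0)=0$. As $f'(0)=0$ we get $u'(0)=0$, contrary to \eqref{zero}. So $r$ is coprime to $d$, and the claim for $u$ follows from (I), or is trivial if $r=1$.

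Next we show that
\begin{equation}\label{crit}
D'(0)=0\qquad\mbox{whenever $g=C\circ D$ with $\deg D\ge2$.}
\end{equation}
If $r=1$, then $u$ is the identity, $g=f_m$, and this follows from \eqref{right}. Let $r\ge2$, and normalise $D$ so that $D(z_0)=0$. Let $\zeta:=e^{2\pi i/r}$ and $\rho(z):=z_0+\zeta(z-z_0)$. By (I) we have $C\circ(D\circ\rho)=(\rho^s\circ C)\circ D$, so by (E) the polynomial $D\circ\rho$ is an affine function of $D$. Comparing values at $z_0$ and leading coefficients gives $D\circ\rho=\zeta^{\deg D}D$. Hence $D(z)^r=D_1(u(z))$ for a polynomial $D_1$ of the same degree as $D$.

The polynomial $u\circ C\circ D=f_m\circ u$ is invariant under $\rho$. So $u\circ C$ is invariant under multiplication by $\zeta^{\deg D}$, which is a primitive $r$th root of unity, and thus $u(C(w))=C_1(w^r)$ for a polynomial $C_1$. It follows that $f_m=C_1\circ D_1$. By \eqref{right} we have $D_1'(0)=0$, and therefore $D(0)^{r-1}D'(0)=0$. If $D(0)=0=D(z_0)$, then $0=g(0)=g(z_0)=z_0$, which is impossible as $u'(z_0)=0\ne u'(0)$. This proves \eqref{crit}.

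Now apply (E) to $\tilde f_n\circ v=v\circ g$. If $\deg v$ and $\deg g$ were not coprime, then $v$ and $g$ would have a common right factor of degree at least two, and \eqref{crit} would give $v'(0)=0$. So the degrees are coprime, and the claim for $v$ follows from (I).
\end{proof}

It remains to put the pieces together. Sufficiency in Theorem~\ref{T1}(a) is clear, since $N$ and $Z_j$ have martingale limits of the same law. For necessity apply (b) with $c=1$, and then Lemmas~\ref{Lpoly} and~\ref{Lpower}.

Suppose that $r\ne\tilde r$. Then one of $u',v'$ vanishes at $z_0$, so $z_0\notin[0,1]$, and $x:=z_0/(z_0-1)$ is positive and different from $1$. From $u(0)=0$ and $u(1)=1$ we obtain
$$\frac1{u'(1)}=(1-z_0)\,\frac{1-x^r}r=(1-z_0)\int_x^1y^{r-1}\,dy,$$
and the same formula holds for $v$ with $\tilde r$ in place of $r$. The right hand side is strictly monotone in $r$, which contradicts $u'(1)=v'(1)$. Hence $r=\tilde r$ and $u=v$. So $h$ is the identity, $\tilde\phi=\phi$ and $\tilde f_n=f_m$.

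Finally, let $j\ge0$ be maximal such that $\tilde f=G\circ f_j$ for a polynomial $G$. Then $G(\phi(s))=\phi(\tilde as/a^j)$, so $G$ commutes with $f$. As $\tilde f_n=f_m$, it follows that $G$ is a right factor of $f_m$. By \eqref{right} and the maximality of $j$ it is affine, and it fixes $0$ and $1$. Thus $\tilde f=f_j$, which completes the proof of Theorem~\ref{T1}.

\begin{rem}\label{R1}\rm
Decomposable laws are exceptional. If $f=P\circ Q$, we may assume that $P$ and $Q$ fix $0$ and $1$. For given degrees $d_1,d_2\ge2$ and orders $\mu_1,\mu_2$ of vanishing at zero, such pairs depend on $(d_1-\mu_1)+(d_2-\mu_2)$ complex parameters. This is less than $d-\mu=d_2(d_1-\mu_1)+\mu_1(d_2-\mu_2)$. So the decomposable laws with minimum $\mu$ and maximum $d$ lie in a proper algebraic subset of the simplex.

For such laws the conclusion of (a) can fail. Let
$$P(z):=z(z-1)^2(z+8)=z^4+6z^3-15z^2+8z,\quad v(z):=z+\eta P(z),\quad w(z):=z^2(1-p+pz)^3.$$
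Choose first $p>0$ and then $\eta>0$ small. The polynomial $\tilde f:=v\circ w$ has nonnegative coefficients, since in degrees six to ten those of $w^3$ exceed those of $w^2$ by a factor of order $p^{-2}$. The same holds for $f:=w\circ v=\sum_{j=0}^5\eta^jP^jw^{(j)}/j!$, because the $j$th term has degree $5+3j$ and its three highest coefficients are positive. Now \eqref{semi} holds with $g=f$ and $u$ the identity, and $v'(1)=1$. So $\tilde M=M$, although $\tilde\phi=v\circ\phi\ne\phi$.
\end{rem}

\section{Proof of Theorem~2}

We begin with (a). If $M$ is constant, then so is $V$, and Lemma~\ref{Lconst} together with $\phi(\mu^2s)=f(\phi(s))$ gives \eqref{cheb} for some $\kappa>0$. Conversely, if a generating function satisfies \eqref{cheb}, then $a=T_\mu'(1)=\mu^2$, and \eqref{lim} yields \eqref{cosh}. In this case $K(s)=\sqrt{2s/\kappa}$ and $M=1/(2\kappa)$. So we only have to decide for which $\kappa>0$ formula \eqref{cheb} defines a generating function.

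Let $x_1,\dots,x_\mu$ be the roots of $T_\mu(x)=1-1/\kappa$ and put $y_j:=1-\kappa+\kappa x_j$. Then
$$f(z)=\frac{(\kappa/2)^{\mu-1}z^\mu}{\prod_j(1-y_jz)},\qquad\sum_jy_j=\mu(1-\kappa).$$
The $y_j$ do not all vanish, since $f'(1)\ne\mu$. Suppose the coefficients of $f$ are nonnegative. Then $p_{\mu+1}\ge0$ gives $\kappa\le1$. By Pringsheim's theorem some $y_j$ equals $\max_i|y_i|$, which is at least $1-\kappa$. For this $j$ we have $x_j\ge0$, so $1-1/\kappa=T_\mu(x_j)\ge-1$ and $\kappa\ge\frac12$.

Now let $\kappa\in[\frac12,1]$ and $b:=1/\kappa-1\in[0,1]$. The roots are
$$x_j=\cos\frac{(j-\frac12)\pi+(-1)^{j-1}\arcsin b}\mu.$$
They differ from $\xi_j:=\cos((j-\frac12)\pi/\mu)$ by at most $\pi b/(2\mu)\le b$, so $y_j=\kappa(b+x_j)\ge\kappa\xi_j$. The set of the $\xi_j$ is symmetric about zero, and hence $\sum_jy_j^k\ge0$ for odd as well as even $k$. So $-\sum_j\log(1-y_jz)$ has nonnegative Taylor coefficients, and therefore so has $f$. As $|y_j|<1$ and $f(1)=1$, this proves (a).
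\medskip

For (b) the idea is to prescribe the B\"ottcher coordinate by a conformal map with a corner of the right angle. The work lies in showing that the resulting $f$ has nonnegative coefficients. Fix $\mu$ and $a$, and hence $\beta$. For small $\delta>0$ define, using the principal branch,
$$A(\ell):=\Big(1+\frac{1-e^{-\delta}}{e^\ell-1}\Big)^{1-\beta},\qquad\Gamma(\ell):=\int_0^\ell A(w)\,dw,\qquad \ell\in U:=\C\setminus\big((-\infty,0]+2\pi i\Z\big).$$
In the strip $S:=\{0<\Im\ell<\pi\}$ we have $\Im A<0$. On its boundary $A$ is positive, except on $[-\delta,0]$, where it has argument $-\pi(1-\beta)$. Also $A$ tends to $1$ at the right end of the strip and to $e^{-(1-\beta)\delta}$ at the left end. So $\Gamma$ is the Schwarz--Christoffel map of $S$ onto $S\setminus\Omega$, where
$$\Omega:=\{0\}\cup\big\{t\colon|\Im t|\le\eta,\ |\arg t|\ge\pi\beta\big\},\qquad\eta:=\pi\big(1-e^{-(1-\beta)\delta}\big).$$
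By reflection, $\Gamma$ maps $U$ conformally onto $\C\setminus(\Omega+2\pi i\Z)$ and commutes with translation by $2\pi i$. Let $L$ be its inverse. The maximum principle for bounded harmonic functions gives
\begin{equation}\label{im}
0\le\Im\Gamma(\ell)-\Im\ell\le\eta\qquad\mbox{on } S.
\end{equation}
As $\Re\ell\to\infty$ we have $\Gamma(\ell)-\ell\to b:=\int_0^\infty(A(x)-1)\,dx$. Since $(A(x)-1)/\delta$ converges to the nonintegrable function $(1-\beta)/(e^x-1)$, Fatou's lemma shows that
\begin{equation}\label{big}
b/\delta\to\infty\qquad\mbox{as }\delta\downarrow0.
\end{equation}
Now put $F(\ell):=L(\mu\Gamma(\ell))$. For large $\Re\ell$ the function $F(\ell)-\mu\ell$ is bounded and $2\pi i$-periodic, so it gives rise to an expansion
$$F'(\ell)=\mu+\sum_{k\ge1}b_ke^{-k\ell}.$$

\begin{lemma}\label{Lpos}
If $\delta$ is small enough, then $b_k>0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
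Substituting $t=\Gamma(\ell)$ in the formula for a Fourier coefficient, we see that $b_k$ is the integral of the form
$$\frac1{2\pi i}\,e^{kL(t)}\,d\big(L(\mu t)\big)$$
upwards around the cylinder $\C/2\pi i\Z$, far to the right. As $\Omega/\mu\subset\Omega$, this form is holomorphic outside $\Omega$ and the sets $\Omega_j:=(\Omega+2\pi ij)/\mu$, $1\le j\le\mu-1$. These $\mu$ sets are disjoint for small $\delta$. The form decays exponentially as $\Re t\to-\infty$, and it has at most integrable power singularities at the corners. By Cauchy's theorem $b_k=J_0+J_1+\dots+J_{\mu-1}$, where $J_0$ and $J_j$ are the integrals over the positively oriented boundaries of $\Omega$ and $\Omega_j$.

For $J_0$ we return to the variable $\ell$, which runs along the two sides of the negative axis. Integration by parts gives
$$J_0=\frac k\pi\int_{-\infty}^0\Im L\big(\mu\Gamma(x+i0)\big)\,e^{kx}\,dx.$$
Since $\mu\eta<\pi$ for small $\delta$, the integrand is nonnegative. For $x\le-\delta$ the point $\mu\Gamma(x+i0)$ has imaginary part $\mu\eta$, so by \eqref{im} its image under $L$ has imaginary part at least $(\mu-1)\eta$. Hence
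\begin{equation}\label{J0}
J_0\ge(\mu-1)\,\frac\eta\pi\,e^{-k\delta}.
\end{equation}

For $j\ge1$ we substitute $\mu t=2\pi ij+\Gamma(\ell)$ and get
$$J_j=\frac1{2\pi i}\int_{-\infty}^0\big(e^{kL(t_-(x))}-e^{kL(t_+(x))}\big)\,dx,\qquad t_\pm(x):=\frac{2\pi ij+\Gamma(x\pm i0)}\mu.$$
The points $t_\pm(x)$ are joined by a vertical segment of length at most $2\eta/\mu$, on which we now estimate $L$. Let $Y:=\{1/\mu\le\Im\ell\le2\pi-1/\mu\}$. There is a constant $C$, depending only on $\mu$, such that for small $\delta$ and $\ell\in Y$,
\begin{equation}\label{est}
|A(\ell)-1|\le C\delta\min\{1,e^{-\Re\ell}\},\qquad|\Gamma(\ell)-\ell-b|\le C\delta\,(1+|\Re\ell|).
\end{equation}
The first bound is immediate from the definition of $A$, and the second follows by integrating from $+\infty$. As $\Im A<0$ in $S$, the function $\Re\Gamma$ increases along vertical lines in $S$. Thus, for $x\le0$,
$$\Re\Gamma(x\pm i0)\le\Re\Gamma(x+i\pi)\le(1-C\delta)x+b+C\delta.$$
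Let $t$ be on the segment. By \eqref{im} and reflection, $L(t)\in Y$ for small $\delta$. So $|L'(t)|\le(1-C\delta)^{-1}$, and $y:=\Re L(t)$ satisfies
$$y-C\delta|y|\le\Re t-b+C\delta\le(1-C\delta)\,\frac x\mu-\frac b2+2C\delta.$$
In view of \eqref{big} this implies $y\le(1-2C\delta)x/\mu-b/3$ for small $\delta$. Therefore
$$|J_j|\le\frac1{2\pi}\,\frac{2\eta}\mu\,\frac k{1-C\delta}\int_{-\infty}^0e^{k(1-2C\delta)x/\mu-kb/3}\,dx=\frac\eta\pi\,\frac{e^{-kb/3}}{(1-C\delta)(1-2C\delta)}.$$
Using \eqref{big} once more, for small $\delta$ the right hand side is less than $(\eta/\pi)e^{-k\delta}$ for all $k\ge1$ simultaneously. Comparison with \eqref{J0} finishes the proof.
\end{proof}

Near zero we can write $\Gamma=\sigma^\beta$, where $\sigma$ is analytic, $\sigma(0)=0$ and $\sigma'(0)>0$. As $\mu=a^\beta$, we have $F=\sigma^{-1}(a\sigma)$ there. So $F$ is analytic on $[0,\infty)$, with $F(0)=0$ and $F'(0)=a$. By Lemma~\ref{Lpos} and Pringsheim's theorem, $\sum b_kz^k$ has radius of convergence larger than one. Hence
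$$f(z):=e^{-F(-\log z)}=z^\mu\exp\Big\{\sum_{k\ge1}\frac{b_k}k\,(z^k-1)\Big\}$$
generates an offspring law with minimum $\mu$, mean $a$ and a finite exponential moment. By \eqref{lim},
$$-\log\phi(s)=\lim_{n\to\infty}L\big(\mu^n\Gamma(s/a^n)\big)=L\big((\sigma'(0)s)^\beta\big).$$
Since $L(t)=t+O(1)$ as $t\to\infty$, we get $K(s)=(\sigma'(0)s)^\beta$, and $M$ is constant. Different values of $\delta$ give different laws, because $p_\mu=e^{-(\mu-1)b}$ and $b$ is strictly increasing in $\delta$. This completes the proof of Theorem~\ref{T2}.

\section{Proof of Theorem~3}

Part (a) rests on a sector in which the Laplace transform does not vanish. Recall the angle $\theta$ from the statement. Note that $p_\mu\ge\frac12$ does exclude zeros of $f$ in $\{0<|z|<1\}$, since there $|f(z)/z^\mu|>p_\mu-(1-p_\mu)$.

\begin{lemma}\label{Lsector}
The function $\phi$ has no zeros in $\Sigma:=\{s\ne0\colon|\arg s|<\theta\}$.
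\end{lemma}

\begin{proof}
The functions $f_n(e^{-s/a^n})$ converge to $\phi$ locally uniformly on $\{\Re s>0\}$. By Hurwitz's theorem it suffices to show that they have no zeros in $\Sigma$. This is clear if $f$ has no zeros in the punctured disc. In the other case fix $\vartheta\in(0,\theta)$, let $c:=\cot\vartheta$, and consider
$$\mathcal H:=\{e^{-\ell}\colon|\Im\ell|\le\tan\vartheta\,\Re\ell\}=\{re^{i\alpha}\colon|\alpha|\le\pi,\ 0<r\le e^{-c|\alpha|}\}.$$
This set is closed under multiplication and does not contain zero. It is enough to show that $w:=f(z)/z^\mu\in\mathcal H$ for all $z\in\mathcal H$, since then $f(\mathcal H)\subset\mathcal H$.

The point $w=\sum_jp_{\mu+j}z^j$ lies in the closed convex hull of $\mathcal H$. All points of $\mathcal H$ have real part at least $-e^{-c\pi/2}$, so by the choice of $\theta$,
$$\Re w\ge p_\mu-(1-p_\mu)e^{-c\pi/2}>0.$$
By symmetry we may assume that $w=|w|e^{i\alpha_0}$ with $0\le\alpha_0<\pi/2$. Let $\gamma:=\pi/2-\vartheta$, and consider the linear functional $z\mapsto\Re(ze^{-i(\alpha_0+\gamma)})$. As $0<\alpha_0+\gamma<\pi$, its supremum over $\mathcal H$ is that of $e^{-c\alpha}\cos(\alpha-\alpha_0-\gamma)$ over $\alpha\in[0,\pi]$. The latter function is positive on a single interval and log-concave there. It is stationary at $\alpha_0$, because $\tan\gamma=c$. So the supremum is $e^{-c\alpha_0}\cos\gamma$. The value of the functional at $w$ is $|w|\cos\gamma$, whence $|w|\le e^{-c\alpha_0}$ and $w\in\mathcal H$.
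\end{proof}

By the lemma, $\Lambda:=-\log\phi$ extends holomorphically to $\Sigma$. On the part of $\Sigma$ where $\Re s$ is large, $|\phi(s)|$ is small and
$$\Lambda(as)-\mu\Lambda(s)=-\log\big(f(\phi(s))/\phi(s)^\mu\big)$$
is bounded. Hence $\mu^{-n}\Lambda(a^ns)$ converges locally uniformly on $\Sigma$ to a holomorphic extension of $K$. By periodicity of $V$ this extension has an expansion
$$K(s)=\sum_{n\in\Z}c_ns^{\zeta_n},\qquad\zeta_n:=\beta+\frac{2\pi in}{\log a},$$
converging locally uniformly on $\Sigma$, with $c_0>0$.

The inequality $|\phi(s)|\le\phi(\Re s)$ gives $\Re K(s)\ge K(\Re s)$. Fix $\vartheta\in(0,\theta)$ and let $D(\zeta):=\cos(\zeta\vartheta)-(\cos\vartheta)^\zeta$. As $K$ is real on the positive axis, we get, for all $r>0$,
$$0\le r^{-\beta}\big(\Re K(re^{i\vartheta})-K(r\cos\vartheta)\big)=\sum_{n\in\Z}c_nD(\zeta_n)\,r^{2\pi in/\log a}.$$
The Fourier coefficients of a nonnegative function are bounded in modulus by its mean, so
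$$|c_n|\,|D(\zeta_n)|\le c_0\,D(\beta).$$
We have $D(1)=0$ and $-D'\le\pi/2$ on $[0,1]$, and hence $D(\beta)\le(1-\beta)\pi/2$. Also $|D(\zeta_n)|\ge\sinh(2\pi|n|\vartheta/\log a)-1$. Letting $\vartheta\uparrow\theta$ and using $q\le\frac1{20}$, we obtain
$$\sum_{n\ne0}\frac{|c_n|}{c_0}\le(1-\beta)\sum_{n\ge1}\frac{2\pi q^n}{1-2q^n-q^{2n}}\le(1-\beta)\rho,\qquad\mbox{where }\rho:=7.4\,q\le0.37.$$
By \eqref{osc} and the convexity of $x\mapsto\log\frac{1+x}{1-x}$ on $[0,1)$,
$$\osc M\le\frac1{1-\beta}\log\frac{1+(1-\beta)\rho}{1-(1-\beta)\rho}\le\log\frac{1+\rho}{1-\rho}\le2.11\,\rho\le16\,q,$$
which proves (a).
\medskip

For (b) let $V$ attain its maximum at $s_0$. By concavity and $K(as_0)=\mu K(s_0)$ we have $K(s_0t)\ge(1-\lambda+\lambda t)K(s_0)$ for $t\in[1,a]$. The weighted inequality between arithmetic and geometric means now gives
\begin{equation}\label{chord}
\frac{V(s_0t)}{V(s_0)}\ge t^{-\beta}(1-\lambda+\lambda t)\ge\Big(\frac{1-\lambda}{1-\beta}\Big)^{1-\beta}\Big(\frac\lambda\beta\Big)^\beta=e^{-H(\beta\,|\,\lambda)}.
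\end{equation}
By \eqref{osc} this is the stated bound. The second inequality in \eqref{chord} is an equality at some $t_*\in(1,a)$, because the middle term equals one at both ends of $[1,a]$.

To show sharpness, let $a$ be an integer and let $N$ take each of the values $\mu$ and $2a-\mu$ with probability $e^{-R}$, and the value $a$ otherwise. Then $\operatorname{Var}W=\operatorname{Var}N/(a^2-a)=O(e^{-R})$ as $R\to\infty$. From
$$e^{-s}\le\phi(s)\le e^{-s}+\tfrac12s^2\operatorname{Var}W$$
we get $\Lambda(Rs)/R\to s$ for $0<s<1$. Moreover, $-R^{-1}\log f(e^{-Rx})$ converges locally uniformly to $\tau(x):=\min\{ax,\mu x+1\}$. The bounds $e^{-R}z^\mu\le f(z)\le z^\mu$ on $[0,1]$ imply
$$\big|K(s)-\mu^{-n}\Lambda(a^ns)\big|\le\frac{\mu^{-n}R}{\mu-1}.$$
Together these facts show that $K(Rs)/R\to\lim_n\mu^{-n}\tau_n(s)$ for $0<s<1$, where $\tau_n$ is the $n$th iterate of $\tau$. Take $s=s_1t$ with $s_1:=1/(a(a-\mu))$ and $t\in[1,a)$. Then the first step of the iteration uses the branch $ax$, and all later steps use the branch $\mu x+1$. The limit is therefore
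$$\frac1\mu\Big(\frac t{a-\mu}+\frac1{\mu-1}\Big),$$
which is a constant multiple of $1-\lambda+\lambda t$. Hence $V(Rs_1t_*)/V(Rs_1)\to e^{-H(\beta\,|\,\lambda)}$, and the proof of Theorem~\ref{T3} is complete.

\begin{rem}\rm
The necessity part of Theorem~\ref{T1}(b) has a counterpart in the Schr\"oder case. Suppose that $f$ and $\tilde f$ are entire with $p_0=\tilde p_0=0$ and $p_1,\tilde p_1\in(0,1)$, and that $\P(\tilde W<\eps)\sim\P(W<c\eps)$. Both tails are comparable to a power of $\eps$, see~\cite{MO}, so $\tilde\phi(cs)\sim\phi(s)$ as $s\to\infty$. Let $B$ be the Koenigs coordinate, with $B\circ f=p_1B$ and $B'(0)=1$, and put $K:=B\circ\phi$. Then $K$ is a power of $s$ times a multiplicatively periodic function, and $K\sim\phi$, so that $\tilde K(cs)=K(s)$. The periodic factor is not constant, as otherwise the entire function $\phi=B^{-1}\circ K$ would be bounded near infinity. From here the proof applies verbatim, and yields entire functions $g,u,v$ satisfying \eqref{semi}.
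\end{rem}

\end{document}
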